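\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Regular Graphs with Maximum Wiener Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knor, \v Skrekovski and Tepeh conjectured that, among the connected $r$-regular graphs on $n$ vertices, the maximum Wiener index is attained by a graph of maximum diameter. This was known for $r\le3$. We prove the conjecture for every $r$ and every $n\ge Cr$, where $C$ is an absolute constant. In this range, every graph with maximum Wiener index has maximum diameter. The proof also gives the order of the gap between the maximum Wiener index and the upper bound of Beezer, Riegsecker and Smith.
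\vspace{4mm}

\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C12, 05C09, 05C35
\end{abstract}

\section{Introduction}

Throughout, graphs are finite, simple and connected. The {\em Wiener index} $W(G)$ of a graph $G$ is the sum of the distances $d(u,v)$ over all unordered pairs of vertices. The largest of these distances is the {\em diameter} $\diam(G)$.

In 1997, Kouider and Winkler \cite{KW} proved that a graph of order $n$ and minimum degree $\delta$ has average distance at most $n/(\delta+1)+2$. Dankelmann and Entringer \cite{DE} obtained a similar bound for a spanning tree. Beezer, Riegsecker and Smith \cite{BRS} gave a sharper estimate, which for regular graphs reads as follows.

\begin{theorem}[Beezer, Riegsecker, and Smith \cite{BRS}]\label{thm:BRS}
If $G$ is an $r$-regular graph of order $n$, then
$$W(G)\le\frac{n(n^2-r-1)}{2(r+1)}.$$
\end{theorem}

The standard examples that come close to this bound are long chains of nearly complete graphs. Such chains also have nearly the largest possible diameter, which is about $3n/(r+1)$; see \cite{CS,EPPT}. The subject of this paper is the following conjecture, by which the two extremal problems have a common exact solution.

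\begin{conjecture}[{Knor, \v Skrekovski, and Tepeh \cite{KST1}; see also \cite[Conjecture~8]{KST2}}]\label{conj}\rm
For all $r$ and $n$, some $r$-regular graph of order $n$ with maximum Wiener index has the maximum diameter among the $r$-regular graphs of order $n$.
\end{conjecture}

There is nothing to prove for $r\le2$. Chen, Li, and Zhang \cite{CLZ} settled the case $r=3$ by determining the cubic graphs with maximum Wiener index. To our knowledge, the conjecture has remained open for each $r\ge4$. Its companion, which links minimum Wiener index to minimum diameter, was recently disproved by Prizmic \cite{P} with a computer search on cubic graphs of order $36$. For the analogous relation between small algebraic connectivity and large diameter, see \cite{AG2,Z}.

From now on $r\ge3$ and $nr$ is even. We write
$$q=r+1,\qquad n=mq+t,\qquad 0\le t\le r.$$
Note that $t$ is even when $r$ is odd. For $m\ge3$, the maximum diameter of an $r$-regular graph of order $n$ is
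\begin{equation}\label{eq:D*}
D^*=\begin{cases}
3m-3&\text{if } t=0,\\
3m-2&\text{if $r$ is even and } t\in\{1,2\},\\
3m-1&\text{otherwise.}
\end{cases}
\end{equation}
The maximum diameter was studied in \cite{CS} (see also \cite{AG2}), and a proof of \eqref{eq:D*} is included below. We call an $r$-regular graph {\em maximal} if no $r$-regular graph of the same order has a larger Wiener index.

We prove that {\em for every $r\ge3$ and every $n\ge10^{12}r$, all maximal graphs have diameter $D^*$} (Theorem~\ref{thm:main}). The threshold is linear in $r$, so the degree may grow with the order, up to a fixed proportion of it. We have not tried to optimize the constant, and the orders $n<10^{12}r$ with $r\ge4$ remain open. We also show that in this range the maximum Wiener index falls short of the bound of Theorem~\ref{thm:BRS} by an amount of order $(t+1)n$ (Corollary~\ref{cor}). The conjecture is decided by terms of this size, although the Wiener index itself is of order $n^3/r$.

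Section~\ref{sec:layered} gives an exact formula for the Wiener index of a regular graph divided into layers, and applies it to explicit graphs of diameter $D^*$. Section~\ref{sec:diam} shows that these graphs have a larger Wiener index than every graph of smaller diameter.

\section{Wiener index of layered regular graphs}\label{sec:layered}

In this section $m\ge3$, and $G$ is an $r$-regular graph of order $n$. We define the {\em deficit} $\varphi(G)$ by
\begin{equation}\label{eq:phi}
W(G)=\frac{n(n^2-q)}{2q}-\frac{n-q}{2q}\,\varphi(G).
\end{equation}
Thus the maximal graphs are those with the least deficit. Theorem~\ref{thm:BRS} says that $\varphi(G)\ge0$, but we will not need this.

\begin{definition}\rm
A {\em layering} of $G$ of {\em length} $D$ is a partition of $V(G)$ into non-empty sets $L_0,\ldots,L_D$ such that every edge lies inside a layer or joins two consecutive layers. Let $n_i=|L_i|$, with $n_i=0$ for $i\notin[0,D]$, and put
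$$A_i=\sum_{j<i}n_j,\qquad B_i=\sum_{j>i}n_j.$$
For $0\le i\le D$, the {\em excess} and the {\em weight} of $L_i$ are
$$\e_i=n_{i-1}+n_i+n_{i+1}-q,\qquad w_i=n_i+2\min\{A_i,B_i\}.$$
\end{definition}

The distances from an end of a longest geodesic give a layering of length $\diam(G)$. Counting vertices in three consecutive layers is the usual way to bound the diameter; compare \cite{EPPT,CS,AG2}. We will often use the following consequence of regularity:
\begin{center}
{\em each vertex of $L_i$ is non-adjacent to exactly $\e_i$ other vertices of $L_{i-1}\cup L_i\cup L_{i+1}$.}
\end{center}
In particular, $\e_i\ge0$. All our layerings have $D\ge6$, and we name the parameters of their two ends by
$$(x,y,z)=(n_0,\e_0,\e_1),\qquad (x',y',z')=(n_D,\e_D,\e_{D-1}).$$
We have $n_1=q+y-x$, $z=y+n_2$, and $\e_2=z-x+n_3$. Hence
\begin{equation}\label{eq:end}
x\le r+y,\qquad z\ge y+1,\qquad x+\e_2\ge z+1,
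\end{equation}
and similarly at the other end. Adding up excesses gives
\begin{equation}\label{eq:total}
x+x'+\sum_{i=0}^D\e_i=3n-q(D+1)
\end{equation}
and, for $0\le j\le j+3k-3\le D$,
\begin{equation}\label{eq:class}
\e_j+\e_{j+3}+\cdots+\e_{j+3k-3}=n_{j-1}+n_j+\cdots+n_{j+3k-2}-kq.
\end{equation}

Write $a_+=\max\{a,0\}$. The {\em error} of a layering is
$$E=\sum_{\{u,v\}}\Big((d(u,v)-2)_+-(|i(u)-i(v)|-2)_+\Big),$$
where $i(u)$ is the index of the layer containing $u$. Every term of this sum is non-negative. The next identity is our main tool.

\begin{lemma}\label{lem:key}
For every layering of $G$,
$$\varphi(G)=\sum_{i=0}^D\e_i\left(n_i+\frac{2A_iB_i}{n-q}\right)-\frac{2qE}{n-q}.$$
In particular, $\varphi(G)\le\sum_{i=0}^D\e_iw_i$.
\end{lemma}
\begin{proof}
Let $Z=\sum_{j<k}n_jn_k(k-j-2)_+$. Since $G$ has $nr/2$ edges, we have $W(G)=n(n-1)-nr/2+Z+E$. By \eqref{eq:phi}, this is equivalent to
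\begin{equation}\label{eq:ZE}
\tfrac12(n-q)\varphi(G)=\tfrac12n(n-q)^2-qZ-qE.
\end{equation}
For every integer $i$, put $\sigma_i=n_{i-1}+n_i+n_{i+1}=A_{i+2}-A_{i-1}$. The sums over $i$ below run over all integers. Let $S=\sum_in_i\sigma_i$. Then
$$\sum_iA_iB_i=\sum_{j<k}n_jn_k(k-j-1)=Z+\tfrac12(n^2-S).$$
The terms containing $qS$ now cancel in the expansion
\begin{equation}\label{eq:expand}
\sum_i(\sigma_i-q)\Big(A_iB_i+\tfrac12n_i(n-q)\Big)=\sum_i\sigma_i\Big(A_iB_i+\tfrac12nn_i\Big)-qZ-qn^2+\tfrac12q^2n.
\end{equation}
We have $A_iB_i+\frac12nn_i=\frac12n(A_i+A_{i+1})-A_iA_{i+1}$. Moreover,
$$\sum_i\sigma_i(A_i+A_{i+1})=3n^2,\qquad \sum_i\sigma_iA_iA_{i+1}=n^3,$$
because the summands are the successive differences of the second and the third elementary symmetric functions of $(A_i,A_{i+1},A_{i+2})$. So the first sum on the right of \eqref{eq:expand} is $n^3/2$, and the whole right side is $\frac12n(n-q)^2-qZ$. The terms on the left vanish for $i\notin[0,D]$. Comparing with \eqref{eq:ZE} proves the identity.

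For the last assertion, note that $A_0=B_D=0$. If $1\le i\le D-1$, then $A_i$ and $B_i$ are at most $n-q$, since $n_0+n_1\ge q$ and $n_{D-1}+n_D\ge q$.
\end{proof}

\begin{lemma}\label{lem:diam}
We have $\diam(G)\le D^*$.
\end{lemma}
\begin{proof}
Take a layering of length $D=\diam(G)$. If $D\ge3m$, then \eqref{eq:class} gives $\e_0+\e_3+\cdots+\e_{3m}\le n-(m+1)q<0$, which is impossible. If $D\in\{3m-2,3m-1\}$, then
\begin{equation}\label{eq:class1}
\e_1+\e_4+\cdots+\e_{3m-2}=t.
\end{equation}
Hence $t\ge z\ge1$, and if $D=3m-1$, then $t\ge z+z'\ge2$.

Suppose finally that $D=3m-1$ and $t=2$. Then $z=1$, and so $n_2=1$. By \eqref{eq:class} with $j=2$ and $k=m$, we have $\e_2\le2-x$. Since $\e_2=1-x+n_3$, it follows that $n_3=1$. Thus $G$ has a bridge, and $r$ is odd.
\end{proof}

We next construct graphs of diameter $D^*$ with small deficit. Set
\begin{equation}\label{eq:gamma}
\gamma=\begin{cases}
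8q-4&\text{if } t=0,\\
3q+1&\text{if } t=1,\\
4q+12&\text{if $t=2$ and $r$ is even},\\
qt+\frac32t^2+\frac32r&\text{otherwise.}
\end{cases}
\end{equation}
In every case, $\gamma\le\frac52q^2$ and $\gamma\le4q(t+2)$.

\begin{theorem}\label{thm:construction}
There is an $r$-regular graph $\G_{n,r}$ of order $n$ with $\diam(\G_{n,r})=D^*$ and $\varphi(\G_{n,r})\le\gamma$.
\end{theorem}
\begin{proof}
We take the layer sizes from Table~\ref{tab}, where an exponent denotes repetition. In each row the sizes add up to $n$, and there are $D^*+1$ of them. In cases (c) and (d), the parameters $y$ and $y'$ are indeed the excesses of the first and the last layer.

\begin{table}[ht]
\centering
\begin{tabular}{cll}
\hline
Case & Condition & Layer sizes\\ \hline
(a) & $t=0$ & $r-1,\ (2,1,r-2)^{m-2},\ 2,\ 2,\ r-1$\\
(b) & $r$ even, $t\in\{1,2\}$ & $r-1,\ (2,1,r-2)^{m-1},\ t+2$\\
(c) & $r$ odd, $t\ge2$ & $y+2,\ (r-1,1,1)^{m-1},\ r-1,\ y'+2$\\
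(d) & $r\ge6$ even, $t\ge3$ & $y+3,\ (r-2,1,2)^{m-1},\ r-2,\ y'+3$\\
(e) & $r=4$, $t\in\{3,4\}$ & $t,\ (2,1,2)^{m-1},\ 3,\ 2$\\ \hline
\end{tabular}
\caption{The layers of $\G_{n,r}$. In (c), $y$ and $y'$ are even, $y+y'=t-2$, and $y-y'\in\{0,2\}$. In (d), $y+y'=t-3$ and $y-y'\in\{0,1\}$.}\label{tab}
\end{table}

Start by joining every two vertices that lie in the same layer or in consecutive layers. A vertex of $L_i$ then has degree $r+\e_i$. We have $\e_i=0$ for $2\le i\le D-2$, except that $\e_{D-2}=1$ in cases (a) and (e). So only the ends need to be changed.

A {\em standard} left end is made as follows. Replace the complete graph on $L_0\cup L_1$ by the $r$-regular circulant on $\mathbb Z_{q+y}$ with differences $\pm1,\ldots,\pm\lfloor r/2\rfloor$, and also $(q+y)/2$ if $r$ is odd. Let $L_1$ consist of consecutive residues. Then delete a perfect matching of $L_1$ if $n_2=1$, and a spanning cycle of $L_1$ if $n_2=2$. This is possible if $r(q+y)$ is even and either $n_2=1$ and $n_1$ is even, or $n_2=2$, $n_1\ge3$ and $r\ge4$. All vertices of $L_0\cup L_1$ now have degree $r$. The graph stays connected, since $L_1$ is completely joined to $L_2$. The contribution of this end to $\sum\e_iw_i$ is at most
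\begin{equation}\label{eq:cost}
yn_0+z(n_1+2n_0)=qz+xy+xz+yz.
\end{equation}
Standard right ends are defined symmetrically. The above conditions hold at all ends in the table except the right ends in (a) and (e), and we make all these ends standard.

(a) Delete the edge inside $L_{D-1}$ and a perfect matching between $L_{D-2}$ and $L_{D-1}$. (For $r=4$, this gives the end block $D_4$ of \cite{AG1}.) The right end contributes at most $2(2q-2)+(2q+2)$. The left end has $(x,y,z)=(q-2,0,1)$ and contributes at most $2q-2$. The total is $8q-4$.

(b) The left end is as in (a), and $(x',y',z')=(t+2,t-1,t)$. The total is at most $2q-2+qt+3t^2+2t-2$, which is $3q+1$ for $t=1$ and $4q+12$ for $t=2$.

(c) Here $z=y+1$ and $z'=y'+1$. The total is at most
$$qt+3z^2+3z'^2-2\le qt+\tfrac32t^2+4.$$

(d) Here $z=y+1$ and $z'=y'+2$. The total is at most
$$qt+(3y^2+8y+3)+(3y'^2+10y'+6)\le qt+\tfrac32t^2-4.$$

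(e) Delete all edges inside $L_{D-2}$ and all edges inside $L_{D-1}$. (The layer sizes here are those of the block $D_2$ of \cite{AG1}.) The right end contributes at most $2\cdot7+12=26$. The left end contributes at most $8$ for $t=3$ and $24$ for $t=4$. The totals are $34$ and $50$.

In every case the graph is connected and $r$-regular, and its deficit is at most $\gamma$ by Lemma~\ref{lem:key}. It has a layering of length $D^*$, so its diameter is $D^*$ by Lemma~\ref{lem:diam}.
\end{proof}

Lemma~\ref{lem:diam} and Theorem~\ref{thm:construction} together prove \eqref{eq:D*}.

\section{Diameter of maximal regular graphs}\label{sec:diam}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r\ge3$ and $n\ge10^{12}r$. If $G$ is an $r$-regular graph of order $n$ with $\diam(G)<D^*$, then
$$W(G)<W(\G_{n,r})-\frac n{20}.$$
Consequently, every maximal graph of order $n$ has maximum diameter, and Conjecture~\ref{conj} holds for $r$ and $n$.
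\end{theorem}

\begin{corollary}\label{cor}
For $r\ge3$ and $n\ge10^{12}r$, the maximum Wiener index of an $r$-regular graph of order $n$ is
$$\frac{n(n^2-q)}{2q}-c\,(t+2)(n-q)$$
for some $c=c(n,r)$ with $\frac14\le c\le2$.
\end{corollary}

The difficulty is the error term in Lemma~\ref{lem:key}, which works against us in a lower bound for $\varphi(G)$. We first choose a layering in which it is dominated by the other terms. After that, only an inequality between the parameters of the two ends is needed.

Until the end of Lemma~\ref{lem:3m-2}, we assume that $n\ge10^{12}r$ and that $G$ is an $r$-regular graph of order $n$ with $\varphi(G)\le3q^2$. Note that $q\le2\cdot10^{-12}n$. We put
$$D=\diam(G),\qquad X=3n-q(D+1).$$
By \eqref{eq:total}, the total excess of any layering of length $D$ is at most $X$.

\subsection{Middle layers}

We begin with a rough estimate of the diameter. The auxiliary tree in its proof is that of Dankelmann and Entringer \cite{DE}.

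\begin{lemma}\label{lem:rough}
We have $X\le n/1000$.
\end{lemma}
\begin{proof}
Choose vertices $a_1,a_2,\ldots$ for as long as possible, each at distance exactly $3$ from the set of the earlier ones. Form a tree $T$ on them by joining each $a_j$, $j\ge2$, to an earlier one at distance $3$. The closed neighborhoods of the $a_j$ are disjoint, and every vertex of $G$ is within distance $2$ of some $a_j$. So $V(G)$ has a partition into sets $V_j$ such that $|V_j|\ge q$ and all vertices of $V_j$ are within distance $2$ of $a_j$. Put $b_j=|V_1|+\cdots+|V_{j-1}|$.

Let $N_\ell$ be the number of pairs at distance at least $\ell$. Suppose that $\ell\ge8$, and set $p=\lceil(\ell-4)/3\rceil$. If $u\in V_i$ and $v\in V_j$, with $i\le j$, are at distance at least $\ell$, then $a_i$ and $a_j$ are at distance at least $p$ in $T$. On the path from $a_j$ to $a_i$ in $T$, the $p-1$ vertices following $a_j$ have indices less than $j$, and their parts contain no vertex at distance at least $\ell$ from $v$. So a given $v\in V_j$ has at most $(b_j-(p-1)q)_+$ such partners $u$. Therefore
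$$N_\ell\le\sum_j|V_j|\big(b_j-(p-1)q\big)_+\le\int_0^n\big(s-(p-1)q\big)_+\,ds\le\frac12\left(n-\frac{(\ell-7)q}3\right)_+^2.$$
Let $Y=n-qD/3$, which is positive by Lemma~\ref{lem:diam}. Using $N_\ell\le n^2/2$ for $\ell\le7$, we get
$$W(G)=\sum_{\ell=1}^DN_\ell\le\frac72n^2+\frac12\int_0^D\left(n-\frac{sq}3\right)^2ds=\frac72n^2+\frac{n^3-Y^3}{2q}.$$
On the other hand, $\varphi(G)\le3q^2$ gives $W(G)\ge n^3/(2q)-2qn$. Hence
$$Y^3\le7qn^2+4q^2n\le8qn^2\le16\cdot10^{-12}n^3,$$
and $X<3Y<n/1000$.
\end{proof}

In particular, $qD\ge2.99n$ and $D>10^{12}$. We now build a layering in which each half is determined by the distances from the opposite end of the graph.

\begin{lemma}\label{lem:layering}
There are a layering $L_0,\ldots,L_D$ of $G$, vertices $p_0\in L_0$ and $p_D\in L_D$, and an index $h$ with $D/3\le h\le2D/3$, such that
\begin{itemize}
\item[\rm(i)] $d(v,p_D)=D-i$ for all $v\in L_i$ with $i\le h$;
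\item[\rm(ii)] $d(p_0,v)=i$ for all $v\in L_i$ with $i\ge h$;
\item[\rm(iii)] $A_h\ge n/4$ and $B_h\ge n/4$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p_0p_1\cdots p_D$ be a geodesic, and let $S_i$ be the set of vertices at distance $i$ from $p_0$. Denote the excesses of the layering $S_0,\ldots,S_D$ by $\eta_i$. The interval $[D/3,2D/3]$ contains at least $D/20$ disjoint sets of five consecutive integers, and $\sum\eta_i\le X<qD/60$. So one of these sets, say $\{j,\ldots,j+4\}$, has total excess less than $q/3$. One of $S_{j+1},S_{j+2},S_{j+3}$ has at least $q/3$ vertices; call it $S_{h+1}$. Then
$$\eta_h+\eta_{h+2}<|S_{h+1}|.$$
It follows that every $v\in S_h$ has a common neighbor with $p_{h+2}$ in $S_{h+1}$. Hence $d(v,p_D)=D-h$ for all $v\in S_h$.

If $v\in S_0\cup\cdots\cup S_h$, then every path from $v$ to $p_D$ meets $S_h$, and so
$$d(v,p_D)=d(v,S_h)+D-h.$$
As $D$ is the diameter, $d(v,S_h)\le h$. Put such a vertex $v$ into $L_i$ with $i=h-d(v,S_h)$, and let $L_i=S_i$ for $i>h$. This is a layering with $L_h=S_h$ and $p_i\in L_i$ for all $i$, and it satisfies (i) and (ii). Finally, by \eqref{eq:class}, both $A_h$ and $B_h$ are at least $q(D/9-1)\ge n/4$.
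\end{proof}

We fix this layering from now on. If $u\in L_i$ with $i\le h$, then by (i) a geodesic from $u$ to $p_D$ has exactly one vertex in each of $L_i,\ldots,L_D$. We choose one such geodesic and call it the {\em ascending path} of $u$. In the same way, every $v\in L_k$ with $k\ge h$ has a {\em descending path} through $L_k,\ldots,L_0$. Let
$$Q=xy+xz+x'y'+x'z'+\sum_{j=2}^{D-2}\e_jw_j.$$
The terms $qz$ and $qz'$ of \eqref{eq:cost} are absent from $Q$. This matters, because for small $t$ we cannot afford to lose any fixed fraction of them.

\begin{lemma}\label{lem:error}
We have $\dfrac{2qE}{n-q}\le\dfrac Q{40}$.
\end{lemma}
\begin{proof}
Let $u\in L_i$ and $v\in L_k$ with $i\le k$, and put $R=2X/q+2$. We first show that
\begin{equation}\label{eq:R}
d(u,v)\le k-i+R.
\end{equation}
If $\e_j<q$, then the closed neighborhoods of any two vertices of $L_j$ intersect, so these vertices are at distance at most $2$. At most $X/q$ indices have $\e_j\ge q$, and $X/q<D/3-1$. If $k\le h$, choose $j$ with $k\le j\le k+X/q$ and $\e_j<q$, and follow the ascending paths of $u$ and $v$ up to $L_j$. This gives $d(u,v)\le(j-i)+2+(j-k)\le k-i+R$. The case $i\ge h$ is symmetric. If $i<h<k$, move both vertices to $L_h$ along their paths and apply the case $i=k=h$. This proves \eqref{eq:R}.

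Call the pair $u,v$ {\em bad} if $d(u,v)>\max\{k-i,2\}$. Only bad pairs contribute to $E$, and each contributes at most $R$. We claim that there are at most $5Q$ bad pairs.

{\em Pairs with $k-i\le1$.} A vertex of $L_j$ lies in at most $\e_j$ such bad pairs. This accounts for all of them except those inside $L_1$ or inside $L_{D-1}$. If $u,v\in L_1$ form a bad pair, then $v$ is not adjacent to the vertex of the ascending path of $u$ in $L_2$. So there are at most $n_1\e_2$ bad pairs inside $L_1$. Also $n_1\le w_2$, since $n_1\le A_2\le q+X<B_2$. The same argument applies to $L_{D-1}$. Thus the number of bad pairs with $k-i\le1$ is at most
\begin{equation}\label{eq:near}
xy+x'y'+2\sum_{j=2}^{D-2}\e_jw_j.
\end{equation}

{\em Pairs with $k-i\ge2$.} Call $(i,k)$ a {\em left} pair of indices if $k\le h$, or if $i\le h<k$ and $A_{i+1}\le B_{k-1}$. Otherwise call it a {\em right} pair.

Fix $j\in\{1,\ldots,D-1\}$ and consider the left pairs $(i,j+1)$. A vertex $u\in L_i$ has at most $\e_j$ bad partners in $L_{j+1}$, because none of them is adjacent to the vertex of the ascending path of $u$ in $L_j$. The layers $L_i$ in question contain at most $A_j$ vertices in total. If $j\ge h$, they also contain at most $B_j$ vertices, by the definition of a left pair. If $j<h$, then $A_j\le3B_j$ by Lemma~\ref{lem:layering}\,(iii). So the number of these vertices $u$ is at most $3\min\{A_j,B_j\}\le\frac32w_j$. It is at most $x$ for $j=1$, and at most $x'$ for $j=D-1$.

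Now consider the right pairs $(j-1,k)$. Here $k>h$, and the descending paths show that a vertex $v\in L_k$ has at most $\e_j$ bad partners in $L_{j-1}$. The layers $L_k$ in question contain at most $B_j$ vertices in total. If $j-1\le h$, they also contain at most $A_j$ vertices, and if $j-1>h$, then $B_j\le3A_j$. So the same bounds hold for the number of these vertices $v$. Thus the number of bad pairs with $k-i\ge2$ is at most
\begin{equation}\label{eq:far}
2xz+2x'z'+3\sum_{j=2}^{D-2}\e_jw_j.
\end{equation}

The claim follows from \eqref{eq:near} and \eqref{eq:far}. Hence, by Lemma~\ref{lem:rough},
$$\frac{2qE}{n-q}\le\frac{10qRQ}{n-q}=\frac{20(X+q)}{n-q}\,Q\le\frac Q{40}.\qedhere$$
\end{proof}

We can now bound the deficit from below by an expression that involves the middle layers only through their total excess. Put
$$\theta=\frac{19}{20},\qquad M=\sum_{j=2}^{D-2}\e_j,\qquad F=xy+xz+yz+x'y'+x'z'+y'z'.$$

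\begin{lemma}\label{lem:lower}
We have $\varphi(G)\ge q(z+z')+\theta(F+2qM)$.
\end{lemma}
\begin{proof}
Let $\omega_i=n_i+2A_iB_i/(n-q)$. By Lemmas~\ref{lem:key} and \ref{lem:error},
$$\varphi(G)\ge\sum_{i=0}^D\e_i\omega_i-\frac Q{40}.$$
We have $\omega_0=x$. Since $A_1=x$, $B_1=n-q-y$ and $y\le X$, we also have
$$\omega_1=q+x+y-\frac{2xy}{n-q}\ge q+y+\frac{39}{40}x.$$
So the first two layers contribute at least $qz+\theta(xy+xz+yz)$, after their share of $Q/40$ is subtracted. The last two layers are treated in the same way.

Let $2\le j\le D-2$. It remains to check that $\omega_j-w_j/40\ge2\theta q$. Both $A_j$ and $B_j$ are at least $q$, so $w_j\ge2q$. Moreover,
$$\omega_j\ge\frac{\max\{A_j,B_j\}}n\,w_j,\qquad \max\{A_j,B_j\}\ge\max\Big\{n-w_j,\frac n4\Big\}.$$
If $w_j\le n/40$, then $\omega_j-w_j/40\ge\theta w_j\ge2\theta q$. Otherwise, $\omega_j-w_j/40\ge\frac9{40}w_j\ge2q$.
\end{proof}

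\subsection{End layers}

A smaller diameter leaves more excess to be placed, by \eqref{eq:total}. The next two lemmas show that the ends cannot absorb it cheaply. The first is valid for every diameter.

\begin{lemma}\label{lem:general}
We have $\varphi(G)\ge\theta\big(q(X-2q)+4q-2\big)$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:oneend}
qz+xy+xz+yz\ge q(x+y+z-q)+2q-1.
\end{equation}
Since $z\ge y+1$, the left side minus the right side is at least
$$xy+(x+y)(y-r)+r^2.$$
This is a linear function of $x$, and $0\le x\le r+y$ by \eqref{eq:end}. Its values at $x=0$ and $x=r+y$ are $y^2-ry+r^2$ and $3y^2$, both non-negative. This proves \eqref{eq:oneend}.

By \eqref{eq:total}, $X=(x+y+z)+(x'+y'+z')+M$. The result follows from Lemma~\ref{lem:lower} and the inequality \eqref{eq:oneend} applied to both ends.
\end{proof}

The diameter $3m-2$ needs a finer argument, in which the three residue classes of indices are kept apart.

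\begin{lemma}\label{lem:3m-2}
If $D=3m-2$, then $\varphi(G)\ge qt+\theta\big(\frac53t^2+2r\big)$.
\end{lemma}
\begin{proof}
For $i=0,1,2$, let $M_i$ be the sum of the $\e_j$ with $2\le j\le D-2$ and $j\equiv i\pmod3$. By \eqref{eq:class},
\begin{equation}\label{eq:three}
y+z'+M_0=t,\qquad z+y'+M_1=t,\qquad x+x'+M_2=q+t.
\end{equation}
Reversing the order of the layers preserves these equations and the bound of Lemma~\ref{lem:lower}. So we may assume that $y+z\le y'+z'$.

Since $D-2\equiv2\pmod3$, \eqref{eq:end} gives $x'+M_2\ge z'+1$. Also $y'+z'\le2t<2q$. Put $s=y'+1$, and note that $s\le t$ and $s\le z'\le t$. Then
\begin{align*}
F+2qM_2&\ge x(y+z)+(x'+M_2)(y'+z')+y'z'\\
&\ge(q+t-z'-1)(y+z)+(z'+1)(y'+z')+y'z'\\
&\ge r(y+z)+3s^2-1.
\end{align*}
The second inequality uses the last equation of \eqref{eq:three} and $y+z\le y'+z'$.

By the first equation of \eqref{eq:three}, $q(z+z')=qt+q(z-y)-qM_0$. As $2\theta\ge1$, Lemma~\ref{lem:lower} yields
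$$\varphi(G)-qt\ge\theta\big(q(z-y)+r(y+z)+2qM_1+3s^2-1\big).$$
Now $q(z-y)+r(y+z)=2rz+(z-y)\ge2rz+1$, and $z+M_1=t+1-s$. Since $s\le t\le r$, the expression in brackets is at least
$$2r(t+1-s)+3s^2\ge2r+2t(t-s)+3s^2=2r+\frac53t^2+3\Big(s-\frac t3\Big)^2.\qedhere$$
\end{proof}

These estimates are enough to finish the proofs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\diam(G)<D^*$. By \eqref{eq:phi} and Theorem~\ref{thm:construction}, it suffices to prove that
\begin{equation}\label{eq:goal}
\varphi(G)\ge\gamma+\frac q8,
\end{equation}
for then $W(\G_{n,r})-W(G)\ge(n-q)/16>n/20$. If $\varphi(G)>3q^2$, then \eqref{eq:goal} holds because $\gamma\le\frac52q^2$. So we may assume that the lemmas of this section apply. Note that $X=3t+q(3m-1-D)$.

First let $t=0$. Then $D\le3m-4$ and $X\ge3q$. By Lemma~\ref{lem:general},
$$\varphi(G)-\gamma\ge\theta(q^2+4q-2)-(8q-4)=\frac{19q^2-84q+42}{20}.$$
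This is at least $q/8$ for all $q\ge4$.

Next let $t\ge1$ and $D\le3m-3$. Then $X\ge3t+2q$, and Lemma~\ref{lem:general} gives $\varphi(G)\ge\theta(3qt+4q-2)$. Each of the last three values in \eqref{eq:gamma} is at most $\frac56(3qt+4q-2)$. Hence
$$\varphi(G)-\gamma\ge\frac7{60}(7q-2)\ge\frac q8.$$

The remaining case is $D=3m-2$ and $D^*=3m-1$. Here $\gamma=qt+\frac32t^2+\frac32r$, and Lemma~\ref{lem:3m-2} gives
$$\varphi(G)-\gamma\ge\frac{t^2}{12}+\frac{2r}5\ge\frac q8.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $G$ be maximal. By \eqref{eq:phi}, $c=\varphi(G)/(2q(t+2))$. Theorem~\ref{thm:construction} gives $\varphi(G)\le\gamma\le4q(t+2)$, so $c\le2$. Since also $\varphi(G)\le3q^2$, Lemma~\ref{lem:lower} applies and gives $\varphi(G)\ge q(z+z'+M)$. We have $z+z'\ge2$. If $t\ge1$, then $D\in\{3m-2,3m-1\}$ by Theorem~\ref{thm:main}, and \eqref{eq:class1} together with $y'<z'$ shows that $z+z'+M\ge t$. Thus $\varphi(G)\ge q\max\{2,t\}\ge q(t+2)/2$, and $c\ge\frac14$.
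\end{proof}

\end{document}
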